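\documentclass[11pt]{amsart}
\usepackage[vmargin=2cm,hmargin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{On the largest $t$-intersecting sets of generators of a finite quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Erd\H{o}s--Ko--Rado theorem, polar spaces, dual polar graphs, anticodes, amenable sets.}
\subjclass[2020]{05D05, 51E20, 05E30}

\begin{document}

\begin{abstract}
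A set of generators of a finite polar space of rank $n$ is $t$-intersecting if any two of its members meet in dimension at least $t$. For quadrics, the largest such sets were known when $t=1$ and when $n-t$ is at most of the order of $\sqrt n$. We determine them for all hyperbolic, parabolic and elliptic quadrics, with no restriction on $n$, $t$ or the field, and hence also for symplectic spaces of even order. A largest set is either a ball or a cone over a largest $1$-intersecting set, and the change from one to the other occurs near $t=n/5$. The proof reduces the problem to order ideals of weighted lattice paths, and shows that an optimal ideal is principal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Erd\H{o}s, Ko and Rado asked in~\cite{EKR} for the largest families of sets of a given size in which any two members share at least $t$ elements. Ahlswede and Khachatrian~\cite{AK} answered the question for all parameters, and Frankl and Wilson~\cite{FW} answered its analogue for vector spaces. In coding theory such families are called \emph{anticodes}. The largest anticodes of the binary cube were found by Kleitman~\cite{Kl}.

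Stanton~\cite{St} took the question to the generators of a finite classical polar space of rank $n$, for $t=1$. The largest $1$-intersecting sets were classified by Pepe, Storme and Vanhove~\cite{PSV}, except in one Hermitian family. At the other end of the range, Brouwer and Hemmeter~\cite{BH} treated $t=n-2$.

The closest work to ours is that of Ihringer and Metsch~\cite{IM}. They classified the largest $t$-intersecting sets when $n-t\le\sqrt{8n/5}-2$ and $q\ge3$, and when $n-t\le\sqrt{8n/9}-2$ and $q=2$. For general $t$ there are upper bounds, obtained from eigenvalues in~\cite{IM} and from linear programming by Schmidt and Wei\ss~\cite{SW}. The latter authors note that these bounds are far from the known examples, and that the exact maximum is unknown.

Here we solve the problem for quadrics. Consider a nonsingular quadratic form of Witt index $n$ on $\mathbb F_q^{2n+e}$, where $e\in\{0,1,2\}$, and put $D=n-t$ and $k=\lfloor D/2\rfloor$. We prove that the largest $t$-intersecting sets have $\max\{N_P,N_B\}$ members, where
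\begin{equation}\label{NP}
N_P=\begin{cases}\prod_{l=1}^{D}(1+q^{l})&\text{if $e=0$ and $D$ is even},\\[2pt]
\prod_{l=0}^{D-1}(1+q^{l+e})&\text{otherwise},\end{cases}
\end{equation}
and
\begin{equation}\label{NB}
N_B=\begin{cases}\sum_{s=0}^{k}q^{\binom s2+se}\gauss ns&\text{if $D$ is even},\\[4pt]
(1+q^e)\sum_{s=0}^{k}q^{\binom s2+s(e+1)}\gauss{n-1}s&\text{if $D$ is odd}.\end{cases}
\end{equation}
We also find all the sets of this size.

The plan of the proof resembles that of the computation of the Feng-Rao numbers of semigroups with two generators by Delgado, Farr\'an, Garc\'{\i}a-S\'anchez and Llena~\cite{DFGL}. They start from an optimal configuration that is an order ideal, or \emph{amenable} set. They view it as a union of principal ideals, or \emph{triangles}, and rearrange these without loss until only one is left. We keep their terminology, although both steps need other tools in our setting.

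For the first step we compress a set of generators by applying different isometries to different parts of it. This plays the role of the shifting of~\cite{EKR}, and it works because on a quadric a bound on the distance is a linear condition in suitable coordinates. For the second step we use a two-way exchange modelled on those of Ahlswede and Khachatrian~\cite{AK,AK2}, and a random walk estimate in the spirit of Frankl~\cite{Fr}. Our triangles are the analogues of the Frankl families of the set case.

Section~\ref{sec:background} contains the definitions and the known results that we use. Section~\ref{sec:main} carries out the two steps and then undoes the compression, which leads to Theorem~\ref{main}. Some examples and conclusions are collected in Section~\ref{sec:examples}.

\section{Generators, paths and amenable sets}\label{sec:background}

Let $V$ be a finite-dimensional vector space over $\mathbb F_q$ with a quadratic form $Q$, and let $B(x,y)=Q(x+y)-Q(x)-Q(y)$. We assume that no nonzero singular vector is orthogonal to $V$. The maximal totally singular subspaces are the \emph{generators}, and their common dimension $n\ge0$ is the \emph{rank}. All dimensions are vector space dimensions. We have $\dim V=2n+e$, and the quadric is hyperbolic, parabolic or elliptic according as $e$ is $0$, $1$ or $2$. The distance between two generators is
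\[d(W,W')=n-\dim(W\cap W').\]
A \emph{hyperbolic pair} $(z,p)$ consists of singular vectors with $B(z,p)=1$. A \emph{frame} is a list of $n$ mutually orthogonal hyperbolic pairs.

The following facts are standard (see~\cite[Section 9.4]{BCN} and~\cite{Ta}, and~\cite[3.30]{Ti} for the last one).
\begin{enumerate}[1.]
\item If $Y$ is totally singular, then $Y^\perp/Y$ has rank $n-\dim Y$ and the same $e$, and every linear form on $Y$ is of the form $B(v,\cdot)$.
\item Given two chains of totally singular subspaces, there is a frame such that each of these subspaces is spanned by vectors of the frame. The generators spanned by vectors of a frame form an $n$-cube, on which $d$ is the Hamming distance.
\item If $e=0$, the generators form two \emph{classes}, and $d(W,W')$ is even exactly when $W$ and $W'$ are in the same class. Each totally singular $(n-1)$-space lies in one generator of each class.
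\item Any two generators, of the same class if $e=0$, meet some generator trivially.
\end{enumerate}

Throughout the paper $t\ge 1$, $D=n-t\ge1$ and $k=\lfloor D/2\rfloor$. A set of generators is \emph{$t$-intersecting} if all distances within it are at most $D$.

\begin{defn}
Let $Z$ be a totally singular subspace.
\begin{enumerate}[1.]
\item If $\dim Z=t$, the \emph{pencil} with vertex $Z$ is the set of generators containing $Z$.
\item If $e=0$, $D$ is even and $\dim Z=t-1$, a \emph{half pencil} with vertex $Z$ is the set of generators of one class containing $Z$.
\item If $\dim Z=t+2k$, which is $n$ or $n-1$, the \emph{ball} with centre $Z$ is the set of generators $W$ with $\dim(W\cap Z)\ge t+k$.
\end{enumerate}
A \emph{cone} is a $t$-intersecting set whose members have a common subspace of dimension $t-1$.
\end{defn}

Pencils, half pencils and balls are $t$-intersecting. Cones correspond to $1$-intersecting sets in rank $D+1$. We need the following part of the classification of the latter, and only to describe the case of equality.

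\begin{theorem}[\cite{PSV}]\label{psv}
Let $X$ be the set of generators of an elliptic quadric of rank at least $3$, or of a parabolic quadric of even rank at least $4$, or one class of generators of a hyperbolic quadric of even rank at least $6$. If a $1$-intersecting subset of $X$ has as many members as there are members of $X$ through a singular point, then it consists of the members of $X$ through a singular point.
\end{theorem}

Hyperbolic quadrics will be handled through parabolic ones.

\begin{remark}\label{section}
Let $V$ be hyperbolic of rank $n$ and let $H=y^\perp$ with $Q(y)\ne0$. Then $H$ is parabolic of rank $n-1$, and every parabolic quadric arises in this way. The map $W\mapsto W\cap H$ is a bijection from each class to the set of generators of $H$, and it lowers distances by $0$ or $1$. So a set $F$ of generators of $V$ amounts to a pair $(F_+,F_-)$ of sets of generators of $H$. By parity, $F$ is $t$-intersecting if and only if the distances within $F_+$ and within $F_-$ are at most $2k$, and those between $F_+$ and $F_-$ are at most the largest odd integer not exceeding $D$.
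\end{remark}

We turn to the combinatorial model. We identify a set $A\subseteq\{1,\ldots,n\}$ with the \emph{path}
\[h(j)=j+2\,\#(A\cap(j,n]),\qquad 0\le j\le n.\]
Thus $h(n)=n$, and $h(j-1)-h(j)$ is $1$ if $j\in A$ and $-1$ otherwise. Note that $h(j)\ge j$ and $h(j)\equiv j\pmod 2$. We put $x_l=q^{l-1+e}$, define the \emph{weight} of $A$ by $w(A)=\prod_{l\in A}x_l$, and extend $w$ additively to sets of paths. The role of the distance is played by the integer
\[\nu(h,h')=\tfrac12\min_{0\le j\le n}\bigl(h(j)+h'(j)\bigr).\]
Paths are ordered pointwise. A set of paths is \emph{amenable} if it contains every path lying below one of its members.

\begin{defn}
Let integers $D_{ab}=D_{ba}$, called \emph{bounds}, be given for $a$ and $b$ in a finite index set. A \emph{configuration of generators} is a tuple $(F_a)$ of sets of generators with $d(W,W')\le D_{ab}$ for all $a,b$ and all $W\in F_a$, $W'\in F_b$. A \emph{configuration of paths} $(I_a)$ is defined in the same way, with $\nu$ in place of $d$. It is \emph{optimal} if $\sum_aw(I_a)$ is as large as possible for the given bounds.
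\end{defn}

Since $\nu$ is monotone and weights are positive, the sets in an optimal configuration are amenable.

\section{The largest $t$-intersecting sets on a quadric}\label{sec:main}

We first introduce the compression and use it to pass from generators to paths. Then we compare the triangles and show that they give the only optimal configurations. Finally we return to the quadric.

\subsection{Fibres and slides}

Let $(z,p)$ be a hyperbolic pair and let $V'=\spn{z,p}^\perp$. Orthogonal complements of subspaces of $V'$ are taken in $V'$. For $v\in V'$, the Siegel transformation $\tau_v$ is the isometry given by
\[\tau_v(p)=p,\qquad \tau_v(z)=z+v-Q(v)p,\qquad \tau_v(x)=x-B(x,v)p\quad(x\in V').\]
As $\tau_v\tau_{v'}=\tau_{v+v'}$, these maps form an abelian group $E_p$. It fixes every totally singular subspace containing $p$. Every other choice of $z$ is of the form $\tau_v(z)$, so conjugation by $\tau_v$ shows that $E_p$ does not depend on $z$.

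For a generator $U$ of $V'$ we write $[U,v]=\tau_v(U+\spn z)$. For a totally singular $Y\subseteq V'$ we put
\[\kappa(U,Y,v)=\begin{cases}0&\text{if }v\in U+Y,\\ 1&\text{if }v\in(U\cap Y)^\perp\setminus(U+Y),\\ 2&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{coordinates}
With this notation, the following hold.
\begin{enumerate}[1.]
\item $[U,v]\cap Y=U\cap Y\cap v^\perp$, and $\dim([U,v]\cap(Y+\spn z))=\dim(U\cap Y)+1-\kappa(U,Y,v)$.
\item $d([U,v],[U',v'])=d(U,U')+\kappa(U,U',v-v')$, and $d([U,v],U'+\spn p)=d(U,U')+1$.
\item The generators not containing $p$ are the $[U,v]$. Here $U$ is unique, and $v$ is unique modulo $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vectors of $[U,v]$ are
\[\lambda z+(u+\lambda v)-(B(u,v)+\lambda Q(v))p,\qquad u\in U,\ \lambda\in\mathbb F_q.\]
Such a vector is in $Y+\spn z$ exactly when $u+\lambda v\in Y$ and $B(u,v)+\lambda Q(v)=0$. The solutions with $\lambda=0$ form $U\cap Y\cap v^\perp$. For $\lambda\ne0$ the first condition implies the second, because $Q(u+\lambda v)=\lambda(B(u,v)+\lambda Q(v))$. So a solution with $\lambda\neq0$ exists if and only if $v\in U+Y$. This proves the first part.

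For the first formula of the second part, apply $\tau_{-v'}$ and take $Y=U'$. For the other one, apply $\tau_{-v}$ and note that $(U+\spn z)\cap(U'+\spn p)=U\cap U'$.

A generator $W$ not containing $p$ is not orthogonal to $p$, so it contains some $\tau_v(z)$. Then $\tau_{-v}W$ contains $z$ and has the form $U+\spn z$. Uniqueness follows from the second part.
\end{proof}

The sets $\{[U,v]\mid v\in V'\}$ are called the \emph{$p$-fibres}. Each is an orbit of $E_p$ with $x_n$ elements, exactly one of which contains $z$. If we put $\pi_p(W)=(W\cap p^\perp)+\spn p$, then $\pi_p([U,v])=U+\spn p$, so the value of $\pi_p$ determines the fibre.

\begin{defn}
A \emph{slide at $p$} of a set of generators is obtained by keeping the members that contain $p$, and applying to the members in each $p$-fibre an element of $E_p$ that depends only on the fibre. Two configurations with the same bounds are \emph{linked} if they are joined by a finite sequence of configurations with these bounds, where at each step all the sets undergo slides at a common vector.
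\end{defn}

The elements of $E_p$ used in a step may differ from one set to another. Slides preserve cardinality, and the inverse of a slide is a slide.

\begin{remark}\label{section-slides}
In Remark~\ref{section}, slides of $F_+$ and $F_-$ at $p\in H$ give a slide of $F$ at $p$. Indeed, the Siegel transformations of $H$ extend to Siegel transformations of $V$, and these preserve the classes. So the lift of a $p$-fibre of $H$ to either class lies in a $p$-fibre of $V$. Both have $q^{n-1}$ elements, so they coincide.
\end{remark}

\begin{lemma}\label{compress}
Let $e\ge1$ and let $z$ be a nonzero singular vector. Every configuration of generators is linked to a configuration $(F_a)$ with the following property: if $W\in F_a$ and $z\notin W$, then $F_a$ contains every generator $G$ with $z\in G$ and $d(G,\pi_z(W))\le1$.
\end{lemma}
\begin{proof}
Among the configurations linked to the given one, choose $(F_a)$ with the largest total number of members containing $z$. Let $(z,p)$ be any hyperbolic pair. For each $a$ and each $p$-fibre that meets $F_a$, pick a member $[U,v_{a,U}]$ of $F_a$ in it, and apply $\tau_{-v_{a,U}}$ to the members of $F_a$ in that fibre.

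The result is again a configuration. Distances to generators through $p$ do not change. For $[U,v]\in F_a$ and $[U',v']\in F_b$, Lemma~\ref{coordinates} turns the bound $D_{ab}$ into a condition $v-v'\in K$. Here $K$ is one of the subspaces $U+U'$, $(U\cap U')^\perp$ and $V'$, and it depends only on $U$, $U'$ and $D_{ab}$. The chosen members also satisfy this condition, whence
\[(v-v_{a,U})-(v'-v_{b,U'})\in K.\]
In the new configuration every occupied fibre contains its generator through $z$. By maximality this was already so in $(F_a)$, for every $p$.

Now let $W$ and $G$ be as in the statement. Take $p_0\in W$ with $B(z,p_0)=1$, and write $W=U_0+\spn{p_0}$ and $G=U_1+\spn z$, where $U_0$ and $U_1$ are generators of $\spn{z,p_0}^\perp$. Then $d(U_0,U_1)\le1$. If $U_1\ne U_0$, choose $y\in U_1\setminus U_0$. If $U_1=U_0$, choose $y\in\spn{z,p_0}^\perp\setminus U_0$ orthogonal to $U_0$, which is possible because $e\ge1$.

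Put $p=p_0+y-Q(y)z$. Then $(z,p)$ is a hyperbolic pair orthogonal to $U_1$, and $p\notin W$. In the first case $\pi_p(W)$ contains $U_0\cap U_1$ and $p-p_0=y$, and in the second it contains $U_0$. Hence $\pi_p(W)=U_1+\spn p$ in both cases. So $G$ is the generator through $z$ in the $p$-fibre of $W$, and $G\in F_a$.
\end{proof}

\subsection{From generators to paths}

Fix a frame $(z_1,p_1),\ldots,(z_n,p_n)$. For a generator $W$, put $\eps(W)=0$ if $z_n\in W$ and $\eps(W)=1$ otherwise. Write $\pi_{z_n}(W)=\overline W+\spn{z_n}$, where $\overline W$ is a generator of $\spn{z_n,p_n}^\perp$. Lemma~\ref{coordinates}, with $z_n$ in the role of $p$, gives
\begin{equation}\label{descent}
d(W,W')\le d(\overline W,\overline{W'})+\eps(W)+\eps(W'),
\end{equation}
with equality whenever $\eps(W)=0$ or $\eps(W')=0$.

The \emph{type} of $W$ is defined recursively. It is empty if $n=0$. Otherwise it is the type of $\overline W$, with $n$ added if $\eps(W)=1$. For a set of paths $I$, let $C(I)$ be the set of generators whose type is in $I$; this is a union of Schubert cells. Since fibres have $x_n$ elements, induction gives $\#C(I)=w(I)$.

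\begin{proposition}\label{reduction}
Let $e\ge1$. For every configuration of generators $(F_a)$ there is a configuration of paths $(I_a)$, with the same bounds, such that $\#F_a\le w(I_a)$ for all $a$, and such that $(F_a)$ is linked to $(C(I_a))$ if equality holds for all $a$.
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=0$ there is one generator and one path, and the claim is clear. For $n\ge1$ we may assume that $(F_a)$ has the property of Lemma~\ref{compress} with $z=z_n$. For $\eps\in\{0,1\}$ put
\[F_a^\eps=\{\overline W\mid W\in F_a,\ \eps(W)=\eps\}.\]
To the indices $(a,\eps)$ and $(b,\eps')$ we assign the bound $D_{ab}-\eps-\eps'$ if $D_{ab}<n$, and the vacuous bound $n-1$ otherwise.

We claim that $(F_a^\eps)$ is a configuration. In view of the equality cases of~\eqref{descent}, it suffices to consider $W\in F_a$ and $W'\in F_b$ with $\eps(W)=\eps(W')=1$ and $D_{ab}<n$. As $\pi_{z_n}(W)\in F_a$, we have $d(\overline W,\overline{W'})+1\le D_{ab}$, and so $d(\overline W,\overline{W'})<n-1$. Hence some generator $U$ at distance $1$ from $\overline W$ satisfies $d(U,\overline{W'})=d(\overline W,\overline{W'})+1$. Since $U+\spn{z_n}\in F_a$, we get $d(\overline W,\overline{W'})+2\le D_{ab}$, as claimed.

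Let $(I_a^\eps)$ be given by the induction hypothesis, and put $I_a=I_a^0\cup\{A\cup\{n\}\mid A\in I_a^1\}$. If two members of $I_a^\eps$ and $I_b^{\eps'}$ have $\nu=\nu_0$, then the corresponding members of $I_a$ and $I_b$ have $\nu=\min\{n,\nu_0+\eps+\eps'\}$. Thus $(I_a)$ is a configuration. The set $F_a$ is contained in the \emph{lift} $\{W\mid\overline W\in F_a^{\eps(W)}\}$, so
\[\#F_a\le\#F_a^0+x_n\#F_a^1\le w(I_a^0)+x_nw(I_a^1)=w(I_a).\]

Suppose that equality holds for all $a$. Then each $F_a$ is the whole lift, and $(F_a^\eps)$ is linked to $(C(I_a^\eps))$, whose lift is $(C(I_a))$. Lifts of configurations are configurations by~\eqref{descent}. It remains to see that slides of two sets $F^0,F^1$ at a vector $p\in\spn{z_n,p_n}^\perp$ induce a slide of their lift. Generators through $p$ are not affected, because $p\in W$ implies $p\in\overline W$.

Let $\Phi$ be a $p$-fibre of $V$ and let $G$ be the value of $\pi_p$ on it. Take $W\in\Phi$ with $p\notin\overline W$. Then $W$ contains a vector $y\in z_n^\perp$ with $B(y,p)\ne0$. If $z_n=x+\lambda p$ with $x\in W$, pairing with $y$ gives $\lambda=0$. It follows that $\eps(W)=\eps(G)$. Also $\pi_p(\overline W)=\overline G$, since $G\cap z_n^\perp=(W\cap p^\perp\cap z_n^\perp)+\spn p$.

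Let $\tau$ be the transformation used by the slide of $F^{\eps(G)}$ on the fibre where $\pi_p$ equals $\overline G$. Extend it to an element of $E_p$ fixing $z_n$ and $p_n$. It preserves $\eps$ and commutes with $W\mapsto\overline W$, and it fixes $\overline W$ when $p\in\overline W$. Therefore $\tau$ carries the part of the old lift in $\Phi$ onto the part of the new lift in $\Phi$.
\end{proof}

\subsection{Triangles and their weights}

For $0\le i\le k$ and $j=D-2i$, we define the \emph{triangle} $T_j$ and its \emph{interior} $T_j^-$ by
\[T_j=\{h\mid h(j)\le D\},\qquad T_j^-=\{h\mid h(j)\le D-2\}.\]
In terms of sets, the conditions are $\#(A\cap(j,n])\le i$ and $\#(A\cap(j,n])\le i-1$. The pointwise maximum of two paths is a path, so $T_j$ consists of the paths below a single one.

Let $Z_j=\spn{z_{j+1},\ldots,z_n}$. By induction on $n$, a generator $W$ of type $A$ satisfies $\dim(W\cap Z_j)=n-j-\#(A\cap(j,n])$. Hence $C(T_D)$ is a pencil and $C(T_{D-2k})$ is a ball. The $s$-subsets of $(j,n]$ have total weight $\sigma_s=q^{s(j+e)+\binom s2}\gauss{n-j}{s}$, so that
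\begin{equation}\label{sigma}
w(T_j)=(\sigma_0+\cdots+\sigma_i)\prod_{l\le j}(1+x_l),\qquad
\frac{\sigma_{s+1}}{\sigma_s}=q^{j+e+s}\,\frac{q^{n-j-s}-1}{q^{s+1}-1}.
\end{equation}
Thus $N_B$ is the size of a ball. Likewise $N_P$ is the size of a pencil, or of a half pencil if $e=0$ and $D$ is even.

\begin{example}
For $q=2$, $e=1$, $n=5$ and $D=4$, the triangles $T_4$, $T_2$ and $T_0$ weigh $2295$, $855$ and $1303$. For $n=6$ they weigh $2295$, $1815$ and $5335$.
\end{example}

As in this example, the heaviest triangle is always at one end.

\begin{lemma}\label{ends}
Let $e\ge1$. The maximum of $w(T_j)$ is attained only for $j\in\{D,D-2k\}$. The same is true of $w(T_j)+w(T_j^-)$.
\end{lemma}
\begin{proof}
Let $j=D-2i$ with $i<k$. The sets in $T_j\setminus T_{j-2}$ have $i$ elements in $(j,n]$ and contain both $j-1$ and $j$. Those in $T_{j-2}\setminus T_j$ have $i+1$ elements in $(j,n]$ and contain neither. So $w(T_{j-2})-w(T_j)$ has the sign of $\rho_i-1$, where
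\[\rho_i=\frac{\sigma_{i+1}}{x_{j-1}x_j\,\sigma_i}=q^{3i+3-D-e}\,\frac{q^{t+i}-1}{q^{i+1}-1}.\]
We have $\rho_{i+1}/\rho_i>q^4/(q+1)>4$. Hence, as $i$ grows, the weights first decrease strictly and then increase strictly, with at most one tie in between. Either phase may be absent.

For the second sequence, $\rho_i$ is replaced by
\[\rho_i'=\frac{\sigma_{i+1}+\sigma_i}{x_{j-1}x_j(\sigma_i+\sigma_{i-1})},\]
where $\sigma_{-1}=0$. By~\eqref{sigma} we have $\sigma_{i-1}\le\sigma_i\le\sigma_{i+1}$, so $\rho_i/2\le\rho_i'\le2\rho_i$. Thus $\rho'_i$ is strictly increasing as well.
\end{proof}

For an integer $L$ and a path $h$, put
\[R_L(h)=\{j\mid j\equiv L\!\!\pmod2,\ h(j)\le L\}.\]
So $R_D(h)$ lists the triangles that contain $h$. We next show that the overlaps of the triangles are light.

\begin{lemma}\label{overlap}
Let $e\ge1$ and $M=\max_jw(T_j)$. The paths that lie in at least two triangles have total weight at most $\frac56M$, and at most $\frac7{15}M$ if $D=2$.
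\end{lemma}
\begin{proof}
Consider the paths with $\max R_D(h)=j$. They have total weight at most $M$, and they satisfy $h(j)=D$ because $h(n)>D$. The condition involves only $A\cap(j,n]$. So, if we draw such a path with probability proportional to its weight, the elements $l\le j$ are missing from $A$ independently, with probabilities
\[\theta_l=\frac1{1+x_l}\le\frac1{1+2^l}.\]
Let $r_j$ be the probability that $R_D(h)$ has a second element. It suffices to bound $\sum_jr_j$.

Let $j-2s$ be the second largest element of $R_D(h)$. We have $s=1$ exactly when $j-1$ or $j$ is missing, and this has probability $\theta_{j-1}+\theta_j-\theta_{j-1}\theta_j$. For $D=2$ there is no other contribution, and $r_2\le1-\frac23\cdot\frac45=\frac7{15}$.

If $s\ge2$, put $l=j-2s+2\ge2$. Then $h(j-2)=h(l)=D+2$ and $h(l-2)=D$. So $l-1$ and $l$ are missing, and so are $s-2$ elements of $(l,j-2]$. Since $\sum_{m>l}\theta_m\le\frac14$, this has probability at most $\theta_{l-1}\theta_l\,4^{2-s}$. For fixed $l$, the sum over $s\ge2$ is at most $\frac43\theta_{l-1}\theta_l$. Summing over $2\le l\le D$ with $l\equiv D\pmod2$, we get
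\[\sum_jr_j\le\sum_l\Bigl(\theta_{l-1}+\theta_l+\frac13\theta_{l-1}\theta_l\Bigr)\le\frac13+\frac15+\frac14+\frac13\sum_{u\ge1}2^{1-4u}=\frac{149}{180}<\frac56.\qedhere\]
\end{proof}

\subsection{Raising valleys and optimal configurations}

In this subsection $e\ge1$. A path $h$ has a \emph{valley} at $m\in\{0,\ldots,n-1\}$ if $h(m+1)>h(m)$ and, when $m\ge1$, also $h(m-1)>h(m)$. Its \emph{height} is $h(m)$. Adding $2$ to $h(m)$ gives a path $h^m$. In terms of sets, this replaces $m$ by $m+1$, or adds the element $1$ if $m=0$. In both cases $w(h^m)\ge2w(h)$.

Fix $m$ and a configuration $(I_a)$. A \emph{label} is a pair $(a,l)$ formed by an index and an integer. Let $\partial(a,l)$ be the set of $h\in I_a$ that have a valley of height $l$ at $m$ and satisfy $h^m\notin I_a$. Two labels $(a,l)$ and $(b,l')$ \emph{clash} if $l+l'=2D_{ab}$ and $\nu$ takes the value $D_{ab}$ on $I_a\times I_b$.

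\begin{lemma}\label{exchange}
Let $(I_a)$ be optimal. Let $\Lambda$ and $\Lambda'$ be disjoint sets of labels such that every label clashing with a member of one of them belongs to the other. Then $\partial(a,l)$ is empty for all $(a,l)\in\Lambda\cup\Lambda'$.
\end{lemma}
\begin{proof}
For each $(a,l)\in\Lambda$, add to $I_a$ the paths $h^m$ with $h\in\partial(a,l)$. For each $(a,l)\in\Lambda'$, remove $\partial(a,l)$ from $I_a$. We check that the result is a configuration.

Suppose that $h^m$ was added to $I_a$ and that $\nu(h^m,h')>D_{ab}$ for some old path $h'\in I_b$. The function $h+h'$ takes even values, and its minimum is at most $2D_{ab}$. So it equals $2D_{ab}$ at $m$ and is larger elsewhere. Hence $h'$ also has a valley at $m$. As $h+h'^m=h^m+h'$, the path $h'^m$ is not in $I_b$. Thus $h'\in\partial(b,h'(m))$, and this label clashes with $(a,h(m))$. So $h'$ has been removed.

Suppose next that $h^m$ and $h'^m$ were both added. The function $h^m+h'$ has the same value at $m$ and at $m+1$, so $\nu(h^m,h'^m)=\nu(h^m,h')$. This is within the bound, since $h'$ has not been removed.

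Let $\omega$ and $\omega'$ be the sums of $w(\partial(a,l))$ over $\Lambda$ and $\Lambda'$. The total weight has changed by at least $2\omega-\omega'$, so optimality gives $2\omega\le\omega'$. By symmetry $2\omega'\le\omega$, and therefore $\omega=\omega'=0$.
\end{proof}

We call a set of paths $I$ \emph{$L$-closed} if $h^m\in I$ whenever $h\in I$ has at $m$ a valley of height different from $L$.

\begin{lemma}\label{closed}
Let $I$ be $L$-closed, and suppose that every member of $I$ takes a value smaller than $n$. For each $h\in I$ there is $\hat h\in I$ whose minimum is $L$ and is attained exactly on $R_L(h)$.
\end{lemma}
\begin{proof}
Raise valleys of height different from $L$ for as long as there are any. This keeps the path in $I$ and does not change $R_L$. The minimum of the final path $\hat h$ is not attained at $n$. So it is attained at a valley, and it equals $L$.
\end{proof}

\begin{proposition}\label{optimal}
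Let $e\ge1$ and $1\le D<n$.
\begin{enumerate}[1.]
\item An optimal configuration with one set and bound $D$ is $T_D$ or $T_{D-2k}$.
\item Let $D$ be even. An optimal configuration $(I_+,I_-)$ with bounds $D_{++}=D_{--}=D$ and $D_{+-}=D-1$ is, up to order, $(T_D,\emptyset)$ or $(T_0,T_0^-)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each $T_j$ is a configuration of the first kind, and each $(T_j,T_j^-)$ is one of the second kind. So in both cases the optimal weight is at least $M=\max_jw(T_j)$.

1. Let $I$ be optimal. Apply Lemma~\ref{exchange} for every $m$, with the heights below $D$ as $\Lambda$ and the heights above $D$ as $\Lambda'$. It shows that $I$ is $D$-closed. Lemma~\ref{closed} applies, because $\nu(h,h)\le D<n$ on $I$. For $h,h'\in I$, the inequality $\nu(\hat h,\hat h')\le D$ then says that
\begin{equation}\label{meet}
R_D(h)\cap R_D(h')\ne\emptyset.
\end{equation}
By Lemma~\ref{overlap}, some $h\in I$ lies in exactly one triangle $T_j$. Now~\eqref{meet} gives $I\subseteq T_j$. So $I=T_j$, and Lemma~\ref{ends} finishes the proof.

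2. Assume first that $I_-\subseteq I_+$. Then $\nu\le D-1$ on $I_-\times I_-$, so no two labels with index $-$ clash. The only possible clashes are those of $(+,l)$ with $(+,2D-l)$ and with $(-,2D-2-l)$. We may thus apply Lemma~\ref{exchange} to
\[\Lambda=\{(+,l)\mid l<D\}\cup\{(-,l)\mid l<D-2\},\qquad
\Lambda'=\{(+,l)\mid l>D\}\cup\{(-,l)\mid l>D-2\}.\]
It shows that $I_+$ is $D$-closed and $I_-$ is $(D-2)$-closed. By Lemma~\ref{closed}, relation~\eqref{meet} holds on $I_+$, and $R_D(h)\cap R_{D-2}(h')\ne\emptyset$ for $h\in I_+$ and $h'\in I_-$.

In particular, every $h'\in I_-$ satisfies $h'(j)=D-2$ for some $j=D-2i$ with $1\le i\le k$. The paths with this property weigh at most $(\sigma_{i-1}/\sigma_i)\,w(T_j)$, and $\sigma_i/\sigma_{i-1}\ge q^{j+i+e+t}\ge2^{D-i+2}$ by~\eqref{sigma}. Summing over $i$, we get $w(I_-)\le2^{-k-1}M$.

If every member of $I_+$ were in two triangles, Lemma~\ref{overlap} would bound the total weight by $(\frac56+\frac18)M$ for $k\ge2$, and by $(\frac7{15}+\frac14)M$ for $k=1$. Both are less than $M$. So $R_D(h)=\{j\}$ for some $h\in I_+$, which forces $I_+\subseteq T_j$ and $I_-\subseteq T_j^-$. These are equalities by optimality, and $j\in\{D,0\}$ by Lemma~\ref{ends}.

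In general, $(I_+\cup I_-,I_+\cap I_-)$ is a configuration with the same weight, so it equals $(T_j,T_j^-)$. One of the amenable sets $I_\pm$ contains the greatest element of $T_j$. That set is $T_j$, and the other one is $T_j^-$.
\end{proof}

\subsection{Undoing the slides}

Propositions~\ref{reduction} and~\ref{optimal} suffice for the upper bound. To describe the case of equality we need to know what a slide can do to a pencil or to a ball.

Let $S$ be a pencil, a half pencil or a ball, let $Z$ be its vertex or centre, and let $F$ be a $t$-intersecting slide of $S$ at $p$. If $p\in Z$, then $E_p$ preserves $S$, and $F=S$. So in the next two proofs we assume $p\notin Z$ and put $Y=Z\cap p^\perp$. We choose the hyperbolic pair $(z,p)$ with $z\in Z^\perp$ if $Y=Z$, and with $z\in Z$ otherwise. Thus $Y\subseteq V'$, and $Z$ is either $Y$ or $Y+\spn z$. We are free to replace $F$ by its image under an element of $E_p$. For $[U,v],[U',v']\in F$, Lemma~\ref{coordinates} gives
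\begin{equation}\label{far}
v-v'\in(U\cap U')^\perp\ \text{ if }d(U,U')\ge D-1,\qquad v-v'\in U+U'\ \text{ if }d(U,U')=D.
\end{equation}

\begin{lemma}\label{rigid-pencil}
Let $t\ge2$ and $D\ge3$. If $S$ is a half pencil, then so is $F$. If $S$ is a pencil, and either $e=2$, or $e=1$ and $D$ is odd, then $F$ is a pencil.
\end{lemma}
\begin{proof}
The sets $F$ and $S$ meet the same fibres. For a pencil, these are indexed by all the generators $U$ of $V'$ containing $Y$, and $Y^\perp/Y$ has rank $D-1$ or $D$. For a half pencil they are indexed by one class of such generators, and the rank is $D$ or $D+1$.

In each case, any two of these $U$ are at distance at least $D-1$ from a third one. This follows from the fourth fact in Section~\ref{sec:background}. When the rank is the odd number $D+1$, we apply that fact in the quotient by a common point of the two generators. By~\eqref{far}, the restriction of $B(v,\cdot)$ to $Y$ is the same for all $[U,v]\in F$. After applying an element of $E_p$ it is zero, and then every member of $F$ contains $Y$.

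Slides preserve classes. So if $Y=Z$ we get $F\subseteq S$, and $F=S$. Otherwise we pass to the quotient at $Y$ of the original quadric, which has rank $D+1$ for a pencil and $D+2$ for a half pencil. There $F$ is $1$-intersecting and the vertex of $S$ is a point. Since $\#F=\#S$, Theorem~\ref{psv} applies.
\end{proof}

\begin{lemma}\label{rigid-ball}
Let $t\ge2$ and $D\ge2$, and let $e\ge1$ if $D$ is odd. If $S$ is a ball, then so is $F$.
\end{lemma}
\begin{proof}
Here $\dim Y$ is $n-1$ or $n-2$, and it is at least $2k+1$. For a generator $U$ of $V'$, put $K_U=U\cap Y$ and $G_U=(U\cap Y^\perp)+Y$, and let $c(U)$ be the codimension of $K_U$ in $Y$. The forms $B(u,\cdot)$ on $Y$ with $u\in U$ are exactly those that vanish on $K_U$. Hence $K_U^\perp=U+Y^\perp$, and $G_U$ is a generator of $V'$. Using a frame, we see that every pair $K\subseteq Y\subseteq G$ with $G$ a generator occurs as $(K_U,G_U)$.

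By Lemma~\ref{coordinates}, the set $\{v\mid[U,v]\in S\}$ is as follows.
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
&$c(U)>k$&$c(U)=k$&$c(U)=k-1$&$c(U)<k-1$\\ \hline
$Z=Y$&$\emptyset$&$K_U^\perp$&$V'$&$V'$\\
$Z\ne Y$&$\emptyset$&$U+Y$&$K_U^\perp$&$V'$\\ \hline
\end{tabular}
\end{center}
The set $F_U=\{v\mid[U,v]\in F\}$ is a translate of it.

Call $U$ \emph{extreme} if $c(U)=k$. Call $U$ and $U'$ \emph{transversal} if $K_U+K_{U'}=Y$ and $G_U\cap G_{U'}=Y$. In that case $U\cap U'$ is orthogonal to $Y$, so it lies in $G_U\cap G_{U'}$ and equals $K_U\cap K_{U'}$. Therefore
\[d(U,U')=n-1-\dim Y+c(U)+c(U').\]
For two extreme generators this is $D-1$ if $Z=Y$, and $D$ otherwise.

We need two observations on the existence of transversal generators. Two subspaces of $Y$ of codimension at most $k$ that contain a vector $y$ have a common supplement of codimension $k$ containing $y$. Also, any three subspaces of codimension $k$ have a common supplement of codimension $k$. In both cases the annihilator of the supplement is built one vector at a time. One has to avoid two proper subspaces in the first case, and three subspaces of codimension at least $2$ in the second. Moreover, if $Y$ is not a generator of $V'$, then it lies in $q^e+1\ge3$ generators of $V'$.

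\emph{Step 1.} For $y\in Y$, choose an extreme $U$ containing $y$ and $v\in F_U$, and put $\varphi(y)=B(v,y)$. Any two such $U$ are transversal to a third extreme generator containing $y$, so $\varphi$ is well defined by~\eqref{far}. Any two vectors of $Y$ lie in a common extreme generator, so $\varphi$ is linear. After applying an element of $E_p$ we have $\varphi=0$, that is, $F_U\subseteq K_U^\perp$ for all extreme $U$. If $Z=Y$, this gives $F=S$.

From now on let $Z\ne Y$. If $c(U)=k-1$ and $y\in K_U$, there is an extreme $U'$ containing $y$ and transversal to $U$. As $d(U,U')=D-1$, relation~\eqref{far} shows that $F_U$ is orthogonal to $y$. Thus $F_U=K_U^\perp$ for these $U$.

\emph{Step 2.} For extreme $U$, the set $F_U$ is a coset of $U+Y$ inside $U+Y^\perp$. So $\ell_U=F_U\cap Y^\perp$ is a coset of $G_U$. It suffices to find a vector $v_0$ common to all the $\ell_U$, since then $\tau_{-v_0}F=S$.

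Let $U$ and $U'$ be extreme and transversal, and take $v\in\ell_U$ and $v'\in\ell_{U'}$. By~\eqref{far}, $v-v'=u+u'$ with $u\in U$ and $u'\in U'$. On $Y$ we have $B(u,\cdot)=-B(u',\cdot)$, and this form vanishes on $K_U+K_{U'}=Y$. Hence $u\in G_U$ and $u'\in G_{U'}$. So $\ell_U$ and $\ell_{U'}$ meet in a single point $P(U,U')$ of $Y^\perp/Y$.

We claim that $P(U,U')$ depends only on $U$. This is clear if $Y$ is a generator, because $\ell_U$ is then a point. Otherwise the $\ell_U$ are affine lines of $Y^\perp/Y$ with singular directions. This space has rank one, so three distinct singular directions are linearly independent. Consequently the lines of three pairwise transversal extreme generators are concurrent. Let $U'$ and $U''$ be extreme and transversal to $U$. If $G_{U'}=G_{U''}$, some extreme $U'''$ is transversal to all three, and
\[P(U,U')=P(U,U''')=P(U,U'').\]
If $G_{U'}\ne G_{U''}$, take an extreme $U'''$ transversal to $U$ and $U'$ with $G_{U'''}=G_{U''}$. The same equalities hold, the second one by the previous case. This proves the claim.

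Finally, $P$ is symmetric, and any two extreme generators are transversal to a third. So $P$ is constant, and its value provides $v_0$.
\end{proof}

All the pieces are now in place.

\begin{theorem}\label{main}
Consider a nonsingular quadric of rank $n$ over $\mathbb F_q$, and let $1\le t<n$. The largest $t$-intersecting sets of generators have $\max\{N_P,N_B\}$ members, where $N_P$ and $N_B$ are given by~\eqref{NP} and~\eqref{NB}. Every $t$-intersecting set of this size is a ball or a cone.
\end{theorem}
\begin{proof}
We have seen that both sizes occur. Let $F$ be a largest $t$-intersecting set.

Suppose that $D=1$. Three generators at mutual distance $1$ with no common hyperplane would span a totally singular $(n+1)$-space. So $F$ is a pencil, and $N_P=N_B=1+q^e$. From now on $D\ge2$.

For $t=1$ the set $F$ is a cone by definition, so in proving the second assertion we assume $t\ge2$. If in addition $D=2$, then $N_B\ge1+q^e(1+q+q^2+q^3)>N_P$. Thus pencils and half pencils have to be considered only for $D\ge3$.

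\emph{Case 1: $e\ge1$.} Propositions~\ref{reduction} and~\ref{optimal} give the bound, and show that $F$ is linked to a pencil or to a ball. In the latter event $F$ is a ball, by repeated use of Lemma~\ref{rigid-ball}. In the former, Lemma~\ref{rigid-pencil} shows that $F$ is a pencil, unless $e=1$ and $D$ is even.

In that remaining situation we lift all the sets to one class of a hyperbolic quadric of rank $n+1$, by Remarks~\ref{section} and~\ref{section-slides}. They become $(t+1)$-intersecting, and the pencil becomes a half pencil. By Lemma~\ref{rigid-pencil}, the lift of $F$ is a half pencil with a vertex of dimension $t$. This vertex meets the parabolic hyperplane in dimension at least $t-1$, so $F$ is a cone.

\emph{Case 2: $e=0$ and $D$ is even.} If $t=1$, then $n$ is odd. The pairs at distance $n$ form a regular bipartite graph between the two classes, which has a perfect matching. So $\#F$ is at most the size $N_P$ of a class.

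If $t\ge2$, Remark~\ref{section} turns $F$ into a configuration $(F_+,F_-)$ on a parabolic quadric of rank $n-1>D$, with the bounds of the second part of Proposition~\ref{optimal}. The pair $(C(T_D),\emptyset)$ corresponds to a half pencil. The pair $(C(T_0),C(T_0^-))$ corresponds to a ball: its centre is the generator through $Z_0$ whose distances to the first class have the parity of $k$. Propositions~\ref{reduction} and~\ref{optimal} give the bound. Together with Remark~\ref{section-slides}, they show that $F$ is linked to a half pencil or to a ball. Lemmas~\ref{rigid-pencil} and~\ref{rigid-ball} finish this case.

\emph{Case 3: $e=0$ and $D=2k+1$.} The sets $F_+$ and $F_-$ of Remark~\ref{section} are $t$-intersecting on a parabolic quadric of rank $n-1$. For that quadric, formulas~\eqref{NP} and~\eqref{NB} give $N_P/2$ and $N_B/2$. So Case~1 proves the bound, and both $F_+$ and $F_-$ are largest sets.

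For $t\ge2$ these two numbers differ. We have seen this for $k=1$. For $k\ge2$, the unique lightest members of $T_{2k}\setminus T_0$ and $T_0\setminus T_{2k}$ are $\{1,\ldots,k+1\}$ and $\{2k+1\}$. Their weights are different powers of $q$, so $w(T_{2k})\ne w(T_0)$. By Case~1, the two halves of $F$ are therefore of the same kind.

Suppose that they consist of the generators of each class through $t$-spaces $Z$ and $Z'$, and that $\dim(Z\cap Z')\le t-2$. In the cube of a frame adapted to $Z$ and $Z'$, each of these spaces fixes $t$ coordinates and leaves $D$ free. Take vertices $W\supseteq Z$ and $W'\supseteq Z'$ with $W\cap W'=Z\cap Z'$, so that $d(W,W')\ge D+2$. Each can be put in the required class by changing a free coordinate. If at most one change is needed, the distance stays above $D$. If two are needed and some coordinate is free for both, we change both there, and the distance is unaltered. If no coordinate is free for both, the distance was at least $2D$, and it stays at least $2D-2>D$. This contradiction shows that $F$ is a cone.

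Suppose instead that $F_+$ and $F_-$ are balls. Then there are generators $G$ and $G'$ in different classes such that the two halves of $F$ consist of the generators at distance $k,k-2,\ldots$ from $G$ and from $G'$, respectively. Let $\delta=d(G,G')$, and work in a cube containing $G$ and $G'$. Choose $\min\{2k,2\lfloor(n-\delta)/2\rfloor\}$ coordinates where they agree, and write this set as the symmetric difference of two $k$-sets. Changing $G$ on one of these and $G'$ on the other, we obtain two members of $F$. Their distance is the smaller of $\delta+2k$ and the largest odd integer not exceeding $n$. As $n\ge D+2$, this forces $\delta=1$. Hence $F$ is contained in the ball with centre $G\cap G'$, and equals it.
\end{proof}

For even $q$, the symplectic polar space of rank $n$ is isomorphic to the parabolic quadric of rank $n$ (see~\cite{Ta}). This and Remark~\ref{section} give the following consequence.

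\begin{corollary}\label{coro}
Take $e=1$ in~\eqref{NP} and~\eqref{NB}. Then $\max\{N_P,N_B\}$ is the largest size of
\begin{enumerate}[1.]
\item a $t$-intersecting set of generators of the symplectic space $W(2n-1,q)$, if $q$ is even;
\item a set of diameter at most $D/2$ in the half dual polar graph of the hyperbolic quadric of rank $n+1$, if $D$ is even.
\end{enumerate}
\end{corollary}

\begin{remark}
A cone has at most $N_P$ members, and the cones of this size come from the largest $1$-intersecting sets in rank $D+1$, which are listed in~\cite{PSV}. So Theorem~\ref{main} is a complete classification. The largest sets are the balls if $N_B>N_P$, these cones if $N_P>N_B$, and both in case of a tie.
\end{remark}

\section{Examples and conclusions}\label{sec:examples}

Regarded as polynomials in $q$, the two candidates satisfy
\[\deg N_B-\deg N_P=k\Bigl(t-\eta-\frac{k-1}2\Bigr).\]
Here $\eta=e+1$ if $D$ is odd, $\eta=e$ if $D$ is even and $e\ge1$, and $\eta=2$ if $D$ is even and $e=0$. Since $k=\lfloor(n-t)/2\rfloor$, the sign changes at $t=n/5+O(1)$. Balls are thus the largest sets for about four fifths of the values of $t$, well beyond the range treated in~\cite{IM}, and cones are the largest for the remaining fifth.

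\begin{example}
Close to the threshold, the answer may depend on the field. Consider the elliptic quadric of rank $8$ with $t=3$, where $\deg N_P=20$ and $\deg N_B=19$.
\begin{center}
\begin{tabular}{|c|r|r|c|}
\hline
$q$&$N_P$&$N_B$&largest sets\\ \hline
$2$&$1\,640\,925$&$\mathbf{1\,711\,965}$&balls\\
$3$&$\mathbf{4\,089\,635\,200}$&$2\,175\,550\,930$&pencils\\ \hline
\end{tabular}
\end{center}
\end{example}

\begin{remark}
In the theorem of Ahlswede and Khachatrian, each Frankl family is optimal in some range of the parameters. On a quadric the intermediate triangles are never optimal, by Lemma~\ref{ends}. In Kleitman's theorem for the cube the ball is always optimal. The cube corresponds to giving all paths weight $1$, and in that case raising a valley gains nothing.
\end{remark}

\begin{remark}
Our proof does not cover the Hermitian polar spaces or the symplectic spaces of odd order. There the distance between two members of given fibres is governed by equations with quadratic terms, and the translation argument of Lemma~\ref{compress} does not apply.
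\end{remark}

\end{document}
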